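\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{{\vec k}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tM}{\widetilde M}

\begin{document}

\noindent{\Large\bfseries Prime orthogeodesic identities and the jumps of a monotone function}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Basmajian, Parlier and Tan showed that the boundary length of a concave core of a hyperbolic surface is a sum of gaps indexed by prime orthogeodesics. We give a short proof which covers geodesic boundary, cusps, cone points and infinite grades together. The position at which an arc leaves the boundary is a monotone function of its direction on an orbifold model of the surface, and the gaps are the jumps of this function. The same comparison identifies the prime orthogeodesics, and one integral evaluates the gaps.

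\section{Introduction}

Several identities on hyperbolic surfaces come from cutting a boundary curve into intervals, called gaps, and adding up their lengths. For a compact surface $X$ with geodesic boundary, Basmajian \cite{Bas} attaches a gap to each oriented orthogeodesic $\mu$ and obtains
\[
\sum_\mu 2\log\coth\frac{\ell(\mu)}2=\ell(\partial X).
\]
McShane \cite{McS} cuts a horocycle into gaps indexed by embedded pairs of pants. His identity was extended to geodesic boundary by Mirzakhani \cite{Mir} and to cone points by Tan, Wong and Zhang \cite{TWZ}.

Basmajian, Parlier and Tan \cite{BPT} found a family of identities with features of both. Each boundary element $\alpha$ receives a grade $k_\alpha\in\{1,2,\dots,\infty\}$, and may be a geodesic, a cusp, or a cone point of angle at most $\pi/k_\alpha$. Removing a collar around each one leaves the \emph{concave core} $V_\kk(X)$. An orthogeodesic $\mu$ of the core determines a pair of pants and a gap of length $\lambda_\kk(\mu)$, and it is \emph{prime} if it does not lie in the pants of another. Definitions are in Section~\ref{s:setup}. Their main theorem is the following.

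\begin{theorem}\label{t:main}
For every $\kk$-admissible surface $X$, the set $\OO'_\kk(X)$ of prime orthogeodesics satisfies
\[
\sum_{\mu\in\OO'_\kk(X)}\lambda_\kk(\mu)=\ell\big(\partial V_\kk(X)\big).
\]
More precisely, the terms for which $\mu$ leaves a given boundary element add up to the length of the corresponding component of $\partial V_\kk(X)$.
\end{theorem}

The argument in \cite{BPT} relies on a \emph{model surface}, the orbifold with cone angles $\pi/k_\alpha$, and so does ours. It exists except for a pair of pants with two grades equal to $1$. We exclude that case throughout, and show in Section~\ref{s:final} that the identity fails there. The model also describes the index set, and we reprove this too.

\begin{theorem}\label{t:prime}
A homotopy class of arcs is represented by a prime orthogeodesic of $X$ if and only if its geodesic on the model has no cone point in its interior.
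\end{theorem}

For finite grades, the expressions for the gaps are all cases of one formula. Let $t_\alpha$ be the half-trace of $\alpha^{k_\alpha}$, and let $\gamma$ be the length of the third cuff of the pants of $\mu$.

\begin{theorem}\label{t:formula}
If a prime orthogeodesic $\mu$ goes from $\alpha$ to $\beta$, both of finite grade, and $t_\alpha\neq0$, then
\[
\lambda_\kk(\mu)=\int_0^{u}\frac{2t_\alpha\,dx}{x^2+2t_\alpha x+1},
\qquad\text{where}\quad u=\frac{t_\alpha e^{-\gamma/2}+t_\beta}{\sinh(\gamma/2)} .
\]
\end{theorem}

The original proof has four parts: a description of collars by geodesic loops, a study of inclusions between immersed pants, a volume estimate, and a trigonometric computation by boundary type. We use one comparison instead: arcs leave a boundary element in the same order on $X$ as on the model. The gaps appear as the jumps of the resulting monotone function, so they are automatically disjoint. We never have to immerse a pair of pants, compare two of them, or find a loop on a geodesic. Beyond standard facts about geodesics, listed in Section~\ref{ss:covers}, the tools are triangles in the plane and the invariance of Liouville measure.

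The model surfaces, the collars, and the idea of using the finite volume of the unit tangent bundle are taken from \cite{BPT}. Gaps have been viewed as jumps before. Labourie and Tan \cite{LT} interpret McShane's gaps as atoms of a measure on paths in a tree, and Veselov \cite{Ves} relates those of the modular torus to the jumps of a monotone function on the rationals. Elementary proofs of McShane's identity close in spirit to ours are due to Goodman-Strauss and Rieck \cite{GR} and to Schmidt and Sheingorn \cite{SS}. Locating the ends of a gap as fixed points is familiar from \cite{TWZ}. For other ways of organizing orthogeodesics, on surfaces without cone points, see Parlier \cite{Par} and Doan \cite{Doan}.

\medskip
\noindent{\bf Organization.}
Section~\ref{s:setup} contains definitions and background. The comparison with the model is made in Section~\ref{s:compare}. Theorems~\ref{t:prime}, \ref{t:main} and~\ref{t:formula} are then proved in Sections~\ref{s:prime}, \ref{s:proof} and~\ref{s:compute}, and Section~\ref{s:final} discusses the excluded case.

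\section{Setup and notation}\label{s:setup}

\subsection{Gradings, models and collars}

Let $\Sigma$ be a compact oriented surface with non-empty boundary and $\chi(\Sigma)<0$. Fix a grading $\kk=(k_\alpha)$, and assume that $\Sigma$ is not a pair of pants with two grades equal to $1$. A finite area hyperbolic structure $X$ on $\Sigma$ is \emph{admissible} if each boundary element $\alpha$ is a closed geodesic, a cusp, or a cone point of angle at most $\pi/k_\alpha$.

The \emph{model} $M$ has a cone point of angle $\pi/k_\alpha$ at $\alpha$, or a cusp if $k_\alpha=\infty$. Its orbifold Euler characteristic is $\chi(\Sigma)+\sum 1/(2k_\alpha)$. This vanishes for the gradings $(1,2,2)$ and $(1,1,1,1)$ in genus $0$ and is negative otherwise. So we may, and do, realize $M$ as the quotient of the Euclidean or hyperbolic plane by a lattice.

For finite $k=k_\alpha$, the number $L_\alpha$, the open \emph{natural collar} of $\alpha$ and the half-trace $t_\alpha$ are as follows.
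\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$\alpha$ & $L_\alpha$ & collar & $t_\alpha$\\ \hline
geodesic of length $\ell$ & $k\ell$ & width $w$, with $\sinh w\,\sinh(L_\alpha/2)=1$ & $\cosh(L_\alpha/2)$\\
cusp & $2$ & horoball of boundary length $2/k$ & $1$\\
cone point of angle $\theta$ & $k\theta$ & radius $w$, with $\cosh w\,\sin(L_\alpha/2)=1$ & $\cos(L_\alpha/2)$\\ \hline
\end{tabular}
\end{center}
For infinite grade, $L_\alpha=\infty$ and the collar is empty; the boundary of the collar then means $\alpha$ itself. The concave core $V=V_\kk(X)$ is the complement of the collars. We call $\alpha$ \emph{degenerate} if it is a cone point with $L_\alpha=\pi$ or a cusp of infinite grade. These are the elements which contribute no length to $\partial V$.

In $\Hyp$, a boundary element becomes a line, an ideal point or a point $a$, with collar $\CC_a$. We parametrize the orthogonal rays from $a$ by $s\in\R$, using respectively length on $a$, length on $\partial\CC_a$ (on any horocycle if the grade is infinite), or angle. The ray with parameter $s$ ends at a point $\omega_a(s)\in\partial\Hyp$, which moves counterclockwise as $s$ grows. If $a$ is a line or an ideal point, $\omega_a(\pm\infty)$ denote the limits. For finite grade, the holonomy of $\alpha^{k_\alpha}$ adds $L_a=L_\alpha$ to the parameter.

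By the formula for the angle of parallelism, the widths in the table say exactly that
\begin{equation}\label{e:tangent}
\text{the geodesic from $\omega_a(s)$ to $\omega_a(s+L_a)$ is tangent to $\partial\CC_a$.}
\end{equation}
In particular, the parameter changes by at most $L_a$ along a segment which avoids $a$ and $\CC_a$.

\subsection{Prime orthogeodesics and their gaps}

Orthogeodesics are oriented and have no cone point in their interior. Let $\OO_\kk(X)$ be the set of those which lie in $V$, apart from their initial and final passage through a collar.

Let $\mu\in\OO_\kk(X)$ go from $\alpha$ to $\beta$. Its pair of pants $P_\mu$ has cuffs $\alpha^{k_\alpha}$ and $\beta^{k_\beta}$, joined by the seam $\mu$. The third cuff is $\gamma_\mu=\alpha^{k_\alpha}\mu\,\beta^{k_\beta}\mu^{-1}$. Apart from the seam, the essential arcs of $P_\mu$ with ends on the first two cuffs are the words
\begin{equation}\label{e:word}
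\nu\,\delta_1^{j_1}\,\nu^{-1}\,\delta_2^{j_2}\,\nu\cdots,\qquad \nu=\mu^{\pm1},\quad j_i\neq0,
\end{equation}
with at least two letters $\nu^{\pm1}$. Here $\delta_i$ is the cuff just reached, and it is only available if its grade is finite. We write $\eta<\mu$ if $\eta$ is homotopic to such a word. This is the inclusion of immersed pants, in the form in which the proofs of \cite{BPT} use it. The \emph{prime} orthogeodesics are the maximal elements of $\OO_\kk(X)$.

Now let $\mu$ be prime. If $\alpha$ is degenerate, then $\lambda_\kk(\mu)=0$. Otherwise develop $\mu$ into $\Hyp$, with ends $a$ and $b$, and let $A$ and $B$ be the holonomies of $\alpha^{k_\alpha}$ and $\beta^{k_\beta}$. The axes of $AB$ and $BA$ are the lifts of $\gamma_\mu$ on the two sides of $\mu$. Project them to $\partial\CC_a$ along the orthogonal rays. The \emph{gap} of $\mu$ is the interval between the two projections which contains the foot of $\mu$, and $\lambda_\kk(\mu)$ is its length.

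Infinite grades are limits of finite ones. If $k_\beta=\infty$, the gap is the projection of $b$. If $k_\alpha=\infty$ and $k_\beta<\infty$, it is bounded by the projections of $B\,\omega_a(+\infty)$ and $B^{-1}\omega_a(-\infty)$.

\subsection{Universal covers}\label{ss:covers}

Remove the cone points from $X$, pass to the universal cover, and take the metric completion $\tX$. Define $\tM$ in the same way. A \emph{lift} $a$ of a boundary element is a boundary line, a cusp (regarded as an ideal point), or a cone point of infinite angle. The lifts in $\tX$ and $\tM$ correspond, and we give them the same names. A \emph{boundary point} is a point of a lift.

Write $[x,y]$ for the geodesic between two points or lifts; it meets a line orthogonally when that line is one of its ends. A geodesic is \emph{smooth} if it has no cone point in its interior. Let $p_a(x)\in\R$ be the parameter with which $[a,x]$ leaves $a$ in $\tX$, and let $q_a$ be the same function in $\tM$. If $x$ is a boundary point of $\tX$ on the lift $b$, we put $q_a(x)=q_a(b)$. The \emph{model geodesic} between two boundary points is the geodesic of $\tM$ between their lifts.

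If $a$ has finite grade, the deck transformation $R_a$ given by $\alpha^{k_\alpha}$ satisfies
\[
p_a(R_ax)=p_a(x)+L_a,\qquad q_a(R_ax)=q_a(x)+\pi .
\]
We also write $A=R_a$ and $B=R_b$. The following standard facts hold in both $\tX$ and $\tM$.

\begin{itemize}
\item[(F1)] Geodesics exist, are unique and vary continuously, so two of them meet in a connected set. They are the paths made of finitely many smooth segments meeting at cone points with angles at least $\pi$.
\item[(F2)] Three points or lifts which are pairwise joined by smooth geodesics span a \emph{planar triangle}: a region with no further boundary points, isometric to the corresponding convex region of the plane. (A vertex which is a line contributes an arc to its boundary.)
\item[(F3)] If infinitely many distinct lifts are joined to $a$ by smooth geodesics with bounded parameters, then their distances from $a$ tend to infinity. (If $a$ is a cusp, measure from a horocycle.)
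\item[(F4)] The parameters of boundary points, seen from $a$, are dense in $\R$.
\end{itemize}

We recall the reasons. Fact (F1) is the Cartan--Hadamard theorem \cite[II.4.1]{BH}, by which a complete, simply connected length space that is locally CAT($\kappa$), $\kappa\le0$, is CAT($\kappa$). For (F2), boundary points lie on the edge of a simply connected surface, so a Jordan curve cannot enclose one, and a disc with geodesic sides and convex corners develops injectively. For (F3), a smooth geodesic turns by less than $\pi$ about a cone point each time it passes, so one of bounded length crosses a fixed triangulation boundedly often.

If all boundary elements are cusps, (F4) is the density of parabolic fixed points. Otherwise, an interval of rays reaching no boundary point would sweep out an infinite plane sector. Its middle ray returns to a compact part of the surface at arbitrarily large times, and so passes within bounded distance of a cone point or boundary line. But the sector contains arbitrarily large discs centered at those returns.

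\section{Comparison with the model}\label{s:compare}

\subsection{The order of arcs}

\begin{lemma}\label{l:order}
Let $x,y$ be boundary points of $\tX$ and let $a$ be a lift containing neither.
\begin{enumerate}
\item[(a)] If $[x,y]$ passes through $a$, then so does the model geodesic from $x$ to $y$.
\item[(b)] If $p_a(x)\le p_a(y)$, then $q_a(x)\le q_a(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $p_a(x)<p_a(y)$, with $x$ and $y$ on different lifts. By (F1), $[a,x]$ and $[a,y]$ are disjoint away from $a$. Pushed off the cone points, they give disjoint arcs in the universal cover of $\Sigma$. This cover is a disc with part of its boundary removed, so the lifts other than $a$ are linearly ordered, and disjoint arcs from $a$ leave it in that order. The same reasoning applies in $\tM$ and rules out $q_a(y)<q_a(x)$.

Suppose next that $p_a(x)=p_a(y)$, and that (a) is known for the geodesics $[a,x]$ and $[a,y]$. These begin with the same smooth segment, which ends at a boundary point $z$. Both model geodesics then pass through or end at $z$, so $q_a(x)=q_a(z)=q_a(y)$.

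It remains to prove (a), which we do by induction on the number of smooth segments of $[x,y]$. If it passes through $a$, then $a$ is a cone point and, say,
\[
p_a(y)\ge p_a(x)+\pi\ge p_a(Ax).
\]
Both $[a,y]$ and $[a,Ax]$ have fewer segments than $[x,y]$. One of the two cases above therefore gives $q_a(y)\ge q_a(Ax)=q_a(x)+\pi$. By (F1), the model geodesic passes through $a$.
\end{proof}

Call two lifts \emph{neighbors} if their model geodesic is smooth. By Lemma~\ref{l:order}(a), every geodesic of $\tX$ between points of neighboring lifts is smooth. Distinct neighbors of $a$ have distinct values of $q_a$. Every value of $q_a$ at a lift is attained at a neighbor, namely the end of the first segment of the model geodesic. By (F4), these values are dense.

\subsection{Natural collars}

Let $a$ be non-degenerate and of finite grade, let $e$ be a neighbor of $a$, and let $z\in e$ be the endpoint of $[a,e]$. The model geodesic from $e$ to $Ae$ passes through $a$, with angle $\pi$, and through no other lift. So the only cone point which $[z,Az]$ could cross is $a$, and this is impossible as the angle there would be $L_a<\pi$. Hence $a$, $z$ and $Az$ span a planar triangle $T_e$. By \eqref{e:tangent},
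\begin{equation}\label{e:limit}
\text{as $z$ recedes from $a$, the distance from $a$ to $[z,Az]$ tends to the width of $\CC_a$.}
\end{equation}

\begin{proposition}\label{p:collar}
Let $x,y$ be boundary points not on the lift $a$. If $[x,y]$ meets $\CC_a$, then the model geodesic from $x$ to $y$ passes through $a$.
\end{proposition}

\begin{proof}
As $\CC_a$ is not empty, $a$ is non-degenerate and of finite grade. Suppose that the model geodesic misses $a$, say $q_a(x)\le q_a(y)<q_a(x)+\pi$. There are infinitely many neighbors $e$ with
\[
q_a(e)<q_a(x)\le q_a(y)<q_a(Ae).
\]
For each of them, Lemma~\ref{l:order}(b) shows that $[a,x]$ and $[a,y]$ start inside $T_e$, so they cross its side $[z,Az]$. This side separates $\tX$, and by (F1) the geodesic $[x,y]$ cannot cross it and come back. Thus $[x,y]$ is at least as far from $a$ as $[z,Az]$ is. By (F3) and \eqref{e:limit}, it misses $\CC_a$.
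\end{proof}

\begin{corollary}\label{c:triangle}
The triangle $T_e$ misses $\CC_d$ for every lift $d$ other than $a$, $e$ and $Ae$.
\end{corollary}

\begin{proof}
Its sides miss the connected set $\CC_d$ by Proposition~\ref{p:collar}, and $d$ lies outside it.
\end{proof}

By (F3) and \eqref{e:limit}, each point of $\CC_a$ lies in $T_e$ for infinitely many $e$. So we also recover the fact that the collars are embedded and pairwise disjoint (compare \cite{DP}).

\section{Prime orthogeodesics}\label{s:prime}

In the universal cover, Theorem~\ref{t:prime} says that the prime orthogeodesics are the geodesics between neighbors.

\begin{proof}[Proof of Theorem~\ref{t:prime}]
Let $a$ and $b$ be neighbors. Then $[a,b]$ is smooth, and by Proposition~\ref{p:collar} it meets no collar except $\CC_a$ and $\CC_b$, which it crosses orthogonally at its ends. So it projects to an element of $\OO_\kk(X)$. The model geodesic of a word \eqref{e:word} consists of copies of the model geodesic of $\nu$, meeting at angles $|j_i|\pi$. It is not smooth, so $[a,b]$ is not such a word, and is prime.

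Conversely, let $[x,y]$ be a lift of $\eta\in\OO_\kk(X)$, and suppose that its model geodesic is not smooth. Let $c$ be any cone point in the interior of that model geodesic. We claim that
\[
|p_c(x)-p_c(y)|\le L_c .
\]
Only countably many orthogonal rays from $c$ meet a cone point. If the claim failed, we could therefore find two smooth ones which meet $[x,y]$ and whose parameters differ by more than $L_c$. They would cut off a planar triangle, and $[x,y]$ would enter $\CC_c$ by \eqref{e:tangent}. This contradicts $\eta\in\OO_\kk(X)$.

Lemma~\ref{l:order}(b) now gives $|q_c(x)-q_c(y)|\le\pi$, so the model geodesic has angle exactly $\pi$ at $c$. Its segment after $c$ is thus the image under $R_c^{\pm1}$ of its segment before $c$. As this holds for every $c$, the class of $\eta$ is a word \eqref{e:word} in the first segment $\mu$. We saw above that $\mu\in\OO_\kk(X)$, so $\eta$ is not prime.
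\end{proof}

\section{Proof of the identity}\label{s:proof}

For a lift $a$ and a neighbor $b$, define the \emph{jump} $J_a(b)=[\xi_a^-,\xi_a^+]$ by
\[
\xi_a^-=\sup\{p_a(y): q_a(y)<q_a(b)\},\qquad
\xi_a^+=\inf\{p_a(y): q_a(y)>q_a(b)\},
\]
where $y$ runs over the boundary points not on $a$. By Lemma~\ref{l:order}(b), the jump contains $p_a(y)$ whenever $q_a(y)=q_a(b)$. Hence the parameter of every boundary point lies in some jump. Between any two neighbors of $a$ there are infinitely many others, so the same lemma shows that \emph{the jumps at $a$ are pairwise disjoint}, and ordered like the values $q_a(b)$. It remains to show that they fill up the boundary and that they are the gaps.

\subsection{The jumps have full measure}

\begin{proposition}\label{p:full}
If $a$ is non-degenerate, the jumps at $a$ cover almost all of $\R$.
\end{proposition}

\begin{proof}
Let $\xi$ lie in no jump. By (F4), every interval around $\xi$ meets a jump, hence meets infinitely many, and contains all but two of those. So there are distinct neighbors $e_i$ with $p_a(e_i)\to\xi$. Let $z_i$ be the endpoint of $[a,e_i]$.

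If $a$ has finite grade, put $W_i=T_{e_i}\cup A^{-1}T_{e_i}$. If $a$ is a line of infinite grade, let $W_i$ be the union of the geodesics from $z_i$ to the points of $a$. In both cases $W_i$ is isometric to a region of $\Hyp$ and has no boundary point in its interior. By Corollary~\ref{c:triangle} or Proposition~\ref{p:collar}, any given collar $\CC_d$ with $d\ne a$ misses $W_i$ for large $i$.

Draw the regions $W_i$ in $\Hyp$, keeping $a$ fixed. By (F3), $z_i\to\omega_a(\xi)$. The two sides of $W_i$ at $z_i$ converge to the geodesics from $\omega_a(\xi)$ to $\omega_a(\xi\pm L_a)$, which are tangent to $\partial\CC_a$ (asymptotic to it, if the grade is infinite). A ray which leaves $\partial\CC_a$ transversally and ends at $\omega_a(\xi)$ runs strictly between these two geodesics. So each compact piece of the open ray lies in the interior of $W_i$ for all large $i$. The corresponding ray of $X$ therefore stays in the interior of $V$ forever and meets no cone point.

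Describe the unit vectors on $\partial\CC_a$ which point into the core by their parameter $s$ and their angle $\phi\in(0,\pi)$ with $\partial\CC_a$. By symmetry, the ray of $\Hyp$ with initial vector $(s,\phi)$ ends at $\omega_a(s+h(\phi))$, for some continuous function $h$. Suppose that the complement of the jumps has positive measure. By Fubini's theorem, there is then a set $E$ of inward vectors on $\partial V$, of positive measure, whose rays stay in the interior of $V$ forever. As these rays never return to $\partial V$, the geodesic flow maps $E\times(0,\infty)$ injectively into the unit tangent bundle of $V$. In these coordinates Liouville measure is a constant multiple of $\sin\phi\,ds\,d\phi\,dt$, so the image has infinite volume. This is impossible, since $V$ has finite area.
\end{proof}

\subsection{The jumps are the gaps}

\begin{proposition}\label{p:gap}
If $a$ is non-degenerate and $b$ is a neighbor, then $J_a(b)$ is the set of parameters of the gap of $[a,b]$.
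\end{proposition}

\begin{proof}
We first find a relation between $J_a(b)=[\xi_a^-,\xi_a^+]$ and $J_b(a)=[\xi_b^-,\xi_b^+]$ which holds for any two neighbors, degenerate or not.

Work in the plane which covers $M$, and call a point or ideal point marked if it lies over a cone point or a cusp. Take a neighbor $e$ of $a$ with $q_a(e)$ slightly larger than $q_a(b)$. The triangle $abe$ contains finitely many marked points. Among those other than $a$ and $b$, choose $c$ so that $abc$ has least area. The only marked points of $abc$ are its vertices, so it lifts to $\tM$. Thus $a,b,c$ are pairwise neighbors and $q_a(b)<q_a(c)\le q_a(e)$.

This yields common neighbors $c_i$ of $a$ and $b$ with $q_a(c_i)\to q_a(b)$ from above. By (F3), they tend in the plane to the end of the ray from $a$ through $b$. If $b$ has finite grade, the angle of $abc_i$ at $b$ tends to $\pi$, so $q_b(Bc_i)\to q_b(a)$ from above. If $b$ has infinite grade, the $c_i$ tend to the cusp $b$ from outside a horoball, so $q_b(c_i)\to-\infty$. Pick $z_i\in c_i$ in $\tX$. In both cases Lemma~\ref{l:order}(b) gives
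\[
p_a(z_i)\to\xi_a^+,\qquad p_b(z_i)\to\xi_b^+-L_b .
\]
Now $a$, $b$ and $z_i$ span a planar triangle. Draw these triangles in $\Hyp$ along a fixed copy of $[a,b]$. By (F3) the points $z_i$ converge to a point of $\partial\Hyp$, which we can compute from $a$ or from $b$. Together with the mirror image of this argument, this gives the first of the relations
\begin{equation}\label{e:ends}
\omega_a(\xi_a^\pm)=\omega_b(\xi_b^\pm\mp L_b),\qquad
\omega_b(\xi_b^\pm)=\omega_a(\xi_a^\pm\mp L_a).
\end{equation}
The second follows by exchanging $a$ and $b$.

Put $\zeta^\pm=\omega_a(\xi_a^\pm)$. If $b$ has infinite grade, then $\zeta^\pm=\omega_b(\mp\infty)$, and the jump is the projection of $b$. If only $a$ has infinite grade, then $\zeta^\pm=B^{\mp1}\omega_a(\mp\infty)$. Both agree with the definition of the gap.

If both grades are finite, \eqref{e:ends} reads
\begin{equation}\label{e:fixed}
B\zeta^+=A^{-1}\zeta^+,\qquad B^{-1}\zeta^-=A\zeta^- .
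\end{equation}
So $AB$ fixes $\zeta^+$ and $A\zeta^-$. The jumps of $b$ and $Ab$ are disjoint, so $\xi_a^+<\xi_a^-+L_a$, and the two fixed points are distinct. Hence $AB$ is hyperbolic and its axis projects onto $(\xi_a^+,\xi_a^-+L_a)$. The axis of $BA=A^{-1}(AB)A$ projects onto $(\xi_a^+-L_a,\xi_a^-)$. The interval between the two projections is $J_a(b)$, and it contains $p_a(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A degenerate boundary element contributes zero to both sides. Let $\alpha$ be non-degenerate, with lift $a$. The stabilizer of $a$ translates the parameter and permutes the neighbors of $a$ freely. By Theorem~\ref{t:prime}, its orbits correspond to the prime orthogeodesics leaving $\alpha$. The jumps are disjoint and have full measure by Proposition~\ref{p:full}, so the lengths of one jump from each orbit add up to one period of the parameter. The parameter is proportional to length on $\partial\CC_a$, and the jumps are the gaps by Proposition~\ref{p:gap}. This is the identity for $\alpha$, and we sum over $\alpha$.
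\end{proof}

\section{Computing the gaps}\label{s:compute}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Use the upper half-plane. By \eqref{e:fixed} we can arrange that $\zeta^-=0$ and $A(0)=B^{-1}(0)=\infty$. After scaling,
\[
A(x)=-2t_\alpha-\frac1x,\qquad B^{-1}(x)=2t_\beta r-\frac{r^2}{x}\qquad\text{for some } r>0,
\]
where the signs record that $A$ turns counterclockwise and $B^{-1}$ clockwise. Then
\[
AB(x)=r^{-2}x-2t_\alpha-2t_\beta/r,\qquad\text{so}\qquad
\zeta^+=\frac{2r(t_\alpha r+t_\beta)}{1-r^2}.
\]
Since $\xi_a^-\le\xi_a^+<\xi_a^-+L_a$, we have $\zeta^+\ge0$ and so $r<1$. The translation length of $AB$ is $\gamma$, whence $r=e^{-\gamma/2}$ and $\zeta^+=u$.

Transport length on $\partial\CC_a$ to $\partial\Hyp$ along the orthogonal rays. The result is invariant under the one-parameter group which preserves $a$, so it is a multiple of $dx/(x^2+2t_\alpha x+1)$. The interval $(0,\infty)$ corresponds to $k_\alpha$ turns around the collar. Its length is $L_\alpha\coth(L_\alpha/2)$, $2$ or $L_\alpha\cot(L_\alpha/2)$ according to the type of $\alpha$, and in each case this makes the multiple $2t_\alpha$. The gap is the interval $[0,u]$.
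\end{proof}

With $v=L_\alpha/2$, the integral equals
\[
\coth v\,\log\frac{1+ue^{v}}{1+ue^{-v}},\qquad
\frac{2u}{1+u},\qquad
2\cot v\,\arctan\frac{u\sin v}{1+u\cos v}
\]
when $\alpha$ is a geodesic, a cusp or a cone point, respectively. Between two cusps it is $4/(e^{\gamma/2}+1)$. For a surface with only cusps, all of finite grade, we therefore recover
\[
\sum_{\mu\in\OO'_\kk(X)}\frac{2}{e^{\ell(\gamma_\mu)/2}+1}=\sum_\alpha\frac1{k_\alpha}.
\]
If the boundary is geodesic and all grades are infinite, any two lifts are neighbors, and Theorem~\ref{t:main} is Basmajian's identity.

\section{A final remark}\label{s:final}

The gradings $(1,1,m)$ on a pair of pants have to be excluded, even though for $m\ge3$ they satisfy the inequality stated for the thrice punctured sphere in \cite{BPT}. On that surface the six oriented seams are prime, because each is the shortest orthogeodesic between its ends. The two which join the cusps of grade $1$ have gaps of length $2$. For finite $m$, the other four have gaps of length $2-2\sqrt{1-1/m}>1/m$. Their total already exceeds $\ell(\partial V)=4+2/m$. For $m=\infty$, make the third boundary element a geodesic. The gaps of the two seams leaving it then overlap, since both contain the feet of its simple orthogeodesic to itself, and the sum is again too large.

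\end{document}
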